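\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bu}{{\bf u}}\newcommand{\bv}{{\bf v}}
\newcommand{\ba}{{\bf a}}\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}\newcommand{\bz}{{\bf z}}
\newcommand{\br}{{\bf r}}\newcommand{\bff}{{\bf f}}
\newcommand{\eb}{\bar\varepsilon}
\begin{document}
\title{Dissipation Correlations as a Rigorous Constraint\\
on Deviations from Kolmogorov Scaling below Third Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lower bounds on the velocity structure functions of order $p<3$ are derived
from the Navier-Stokes equations, with no closure and no a priori bound on the
third moment. The statistical input is the equal-time correlation function of
the dissipation. If the mean dissipation stays positive as Re$\to\infty$ and
this function grows no faster than $R^{-\kappa}$, $\kappa<1$, the scaling
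exponents obey $\zeta_p\le p/3+(3-p)\kappa/3$ for $27/11\le p<3$, and
$2\zeta_2+\zeta_3(1+\zeta_2-\kappa)\le3$. The $\beta$-model exponents give
equality in both. In the subcritical scenario of L'vov and Procaccia, a
Kolmogorov upper bound at a single order above $27/11$ implies two-sided
Kolmogorov scaling at all lower orders, uniformly in Re.
\end{abstract}
\maketitle

Ever since Kolmogorov revised his theory of 1941 (K41) \cite{K41,K62}, the
scaling of the velocity in developed turbulence has been thought to be governed
by the fluctuations of the energy dissipation. Deriving this link from the
equations of motion has proved difficult. The velocity is characterized by the
structure functions
\begin{equation}
S_n(R)\equiv\max_{|\br|\le R}\langle|\bu(\bx+\br)-\bu(\bx)|^n\rangle
\sim R^{\zeta_n},
\label{Sn}
\end{equation}
which agree up to constant factors with the usual angular averages \cite{note}.
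K41 asserts that $S_n\sim(\eb R)^{n/3}$, where $\eb$ is the mean of the
dissipation field
$\varepsilon=\nu(\partial_\alpha u_\beta+\partial_\beta u_\alpha)^2/2$ and
$\nu$ is the viscosity. The equal-time correlation
$K(\br)=\langle\varepsilon(\bx+\br,t)\varepsilon(\bx,t)\rangle-\eb^2$ is
observed to decay as a power, with an exponent near $0.25$ \cite{SK}. There are
two very different readings of this observation:
\begin{subequations}
\begin{align}
K(\br)&\le{\rm const}\times\eb^2(L/r)^\kappa,\label{KL}\\
K(\br)&\le{\rm const}\times\eb^2(\eta/r)^\mu,\label{Keta}
\end{align}
\end{subequations}
where $L$ is the outer scale and $\eta=(\nu^3/\eb)^{1/4}$. The first underlies
cascade models such as the $\beta$-model \cite{FSN}, in which
$\zeta_n=n/3+(3-n)\kappa/3$. The second is the subcritical scenario of L'vov
and Procaccia \cite{LP95}. They estimated the terms of the balance equations
for the structure functions, and concluded that for $\mu>0$ K41 becomes exact
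as the Reynolds number Re tends to infinity, with corrections of relative size
$(\eta/R)^{\mu/2}$. Their estimates are heuristic, and their later derivation
of the relation $\kappa=2-\zeta_6$ \cite{LP96} rests on fusion rules.

Rigorous work has concentrated on orders $n\ge3$. Nonvanishing dissipation
requires $\zeta_3\le1$ \cite{CET,CCFS,DE}, and intermittency of the energy flux
or of the dissipation forces $\zeta_n<n/3$ for $n>3$ \cite{E95,DI,DDII}. Much
less is known below third order, although the energy spectrum belongs there.
The $4/5$ law and the moment inequalities alone allow every concave
nondecreasing $\zeta_n$ with $\zeta_0=0$ and $\zeta_3\le1$ \cite{H26}. Flux
bounds give $\zeta_2\le5/3$ if the bound on $S_2$ holds at every instant
\cite{SF}, and $\zeta_2\le1$ if the velocity is bounded. Cheskidov and Shvydkoy
\cite{CS} recovered $\beta$-model corrections to the spectrum, but with a
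dimension defined from the velocity and not from $\varepsilon$. We know of no
earlier theorem in which $K$ bounds an exponent of order below three.

In this Letter we prove such theorems. Following the plan of Ref.~\cite{LP95},
we write a balance between an inertial term $D$ and a dissipative term $J$, and
split $J$ into decoupled and coupled parts. The difference is that our balance
is restricted to regions of small local kinetic energy. There the cubic term
$D$ is controlled by a moment of order $p<3$, and no closure is needed. The
outcome is the finite Re bound (\ref{main}), the exponent inequalities
(\ref{zp}) and (\ref{z2}), and the two-sided K41 law (\ref{two}).

We work with the forced Navier-Stokes equations
\begin{equation}
\partial_t\bu+(\bu\cdot\nabla)\bu+\nabla P=\nu\nabla^2\bu+\bff,
\quad\nabla\cdot\bu=\nabla\cdot\bff=0,
\label{NS}
\end{equation}
in a three-dimensional periodic box of side $L$, for $0<t<T$. Brackets denote
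the average over the box and this time interval, and if desired over an
ensemble. Neither isotropy nor stationarity is required; in a stationary state
one may put $T=\infty$. We assume that $\eb$, $\langle|\bu|^3\rangle$,
$\langle|\bff|^2\rangle$ and $F^2\equiv\langle|\nabla\bff|^2\rangle$ are
finite. No estimate will depend on the size of $\langle|\bu|^3\rangle$. The
pressure solves $-\nabla^2P=\partial_\alpha\partial_\beta(u_\alpha u_\beta)$,
so $\langle|P|^{3/2}\rangle$ is finite too. The only other property we use is
the local energy inequality
\begin{multline}
\partial_t\tfrac12|\bu|^2+\nabla\cdot\big[(\tfrac12|\bu|^2+P)\bu\big]\\
\le\nu\big[\nabla^2\tfrac12|\bu|^2
+\partial_\alpha\partial_\beta(u_\alpha u_\beta)\big]
+\bff\cdot\bu-\varepsilon .
\label{LEI}
\end{multline}
It is an identity for smooth flows, and it holds in the sense of distributions
for suitable weak solutions \cite{CKN,DR}. Thus regularity is not assumed. We
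fix an order $2<p<3$. The letters $C$ and $c$ denote positive constants that
depend only on exponents, unless stated otherwise.

Given a scale $R$, extend all fields periodically and introduce the weight
$G(\by)=c_0R^{-3}\exp(-\sqrt{1+y^2/R^2})$, with $\int G\,d\by=1$. It is
comparable to $R^{-3}e^{-y/R}$, and its first and second derivatives are
bounded by $G/R$ and $CG/R^2$. Define the local mean velocity, local energy and
coarse-grained dissipation by
\begin{equation}
\ba=\int G\,\bu,\quad k=\tfrac12\int G\,|\bv|^2,\quad
\varepsilon_R=\int G\,\varepsilon .
\end{equation}
Here integrals are over $\by$, fields under them are taken at $\bx+\by$, and
$\bv=\bu(\bx+\by)-\ba(\bx)$. The triangle inequality gives
$S_n(sR)\le(1+s)^nS_n(R)$ for $n\ge1$. Since
$2k\le\int G|\bu(\bx+\by)-\bu(\bx)|^2$, Jensen's inequality then yields
\begin{equation}
\langle k^{n/2}\rangle\le CS_n(R),\qquad n\ge2 .
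\label{kS}
\end{equation}

Average (\ref{LEI}) with the weight $G$, and subtract the scalar product of
$\ba$ with the average of (\ref{NS}). Using incompressibility and
$\nabla k=-\frac12\int|\bv|^2\nabla G$, we find
\begin{align}
(\partial_t+\ba\cdot\nabla)k&\le\Pi+V+W-\varepsilon_R,\label{keq}\\
\Pi&=\int(\nabla G\cdot\bv)\big(\tfrac12|\bv|^2+P\big),\nonumber\\
V&=\nu\int\big(\tfrac12|\bv|^2\nabla^2G
+v_\alpha v_\beta\,\partial_\alpha\partial_\beta G\big),\nonumber\\
W&=\int G\,\bv\cdot[\bff(\bx+\by)-\bff(\bx)].\nonumber
\end{align}
This is a form of the subfilter energy equation \cite{Ger}. Conditional
averages of related balances have been studied numerically \cite{YYZM}.

Now fix an energy $E>0$ and a continuous function $g(k)$ with $0\le g\le1$,
equal to $1$ for $k\le E$ and to $0$ for $k\ge2E$. Let $\Phi'=g$ and
$\Phi(0)=0$, so that $0\le\Phi\le2E$. Multiplication by $g(k)$ turns the left
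side of (\ref{keq}) into $\partial_t\Phi+\nabla\cdot(\ba\Phi)$. For weak
solutions this step is justified by first mollifying (\ref{keq}) in time, since
$g\ge0$ and all terms other than $\partial_tk$ are integrable. The average of
the left side is at least $-2E/T$. Moreover $|V|\le C\nu k/R^2$, and the
Schwarz inequality gives $\langle g|W|\rangle\le CFR\sqrt E$. We obtain the
balance
\begin{gather}
J\le D+C\big(\nu E/R^2+FR\sqrt E+E/T\big),\label{bal}\\
J\equiv\langle g(k)\,\varepsilon_R\rangle,\qquad
D\equiv\langle g(k)\,\Pi\rangle.\nonumber
\end{gather}

Consider $J$ first, with $\eb>0$. The relative variance of $\varepsilon_R$ is
\begin{equation}
\delta^2(R)=\eb^{-2}\iint G(\by)G(\by')K(\by-\by')\,d\by\,d\by',
\end{equation}
and we put $M(R)=1+\delta^2=\langle\varepsilon_R^2\rangle/\eb^2$. For $R\le L$
and $\kappa,\mu<3$, (\ref{KL}) implies $M\le{\rm const}\,(L/R)^\kappa$, while
(\ref{Keta}) implies $\delta^2\le{\rm const}\,(\eta/R)^\mu$. The decoupled part
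of $J$ is $\eb\langle g\rangle$. The coupled part
$\langle g(\varepsilon_R-\eb)\rangle$ is at most $\eb\delta$ in magnitude.
Under (\ref{Keta}) it is therefore $O[\eb(\eta/R)^{\mu/2}]$, with the exponent
found heuristically in Ref.~\cite{LP95}.

We need two lower bounds on $J$. Let $\phi$ be the probability that $k\le E$.
The Schwarz inequality on this event gives
$J\ge\eb(\phi-\delta\sqrt\phi)\ge\eb(\phi-\delta^2)/2$, that is,
\begin{equation}
\phi\le\delta^2+2J/\eb .
\label{J1}
\end{equation}
On the complementary event it gives $J\ge\eb[1-\sqrt{M(1-\phi)}]$. By
(\ref{kS}), $1-\phi\le CS_n(R)E^{-n/2}$. Hence, for $n\ge2$ and a suitable
constant $C_1$,
\begin{equation}
J\ge\eb/2\quad\text{whenever}\quad E^{n/2}\ge C_1M(R)S_n(R).
\label{J2}
\end{equation}

We turn to $D$. Let $\tilde\rho\ge0$ be a smooth radial kernel of unit mass
supported in the ball of radius $1/2$, and let $\rho=\tilde\rho*\tilde\rho$.
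Denote by $\rho_j$ and $\tilde\rho_j$ their rescalings to the lengths
$r_j=2^{-j}R$, $j\ge0$. Put $\bu^{(j)}=\bu*\rho_j$ and $P^{(j)}=P*\rho_j$. Let
$\omega_j(\bz)$ be the root mean square deviation of $\bu$ from its mean over
the ball of radius $r_j$ around $\bz$. By Jensen's inequality
$\langle\omega_j^n\rangle\le S_n(r_j)$ for $n\ge2$. At every point,
\begin{equation}
|\bu^{(j+1)}-\bu^{(j)}|\le C\omega_j,\quad
|P^{(j+1)}-P^{(j)}|\le C\omega_j^2 .
\label{bands}
\end{equation}
The first bound holds because $\rho_{j+1}-\rho_j$ has zero mass. The second is
a version of Constantin's local pressure formula \cite{Con}. Indeed, let
$\psi_j$ be the Newtonian potential of $\rho_{j+1}-\rho_j$. By Newton's theorem
it vanishes outside the ball of radius $r_j$, and by scaling its second
derivatives are $O(r_j^{-3})$. The Poisson equation gives
$P^{(j+1)}-P^{(j)}=(\partial_\alpha\partial_\beta\psi_j)*(u_\alpha u_\beta)$.
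By incompressibility any constant vector may be subtracted from $\bu$ here, and
we choose its mean over the ball.

The key observation is that a small value of $k$ limits the motion on all
smaller scales, pointwise. On the ball of radius $r_j$ around $\by$ we have
$G\ge cR^{-3}e^{-y/R}$. The mean of $|\bv|^2$ over that ball is thus at most
$C8^je^{y/R}k$. Wherever $g(k(\bx))\ne0$, it follows that
\begin{equation}
\begin{split}
\omega_j^2(\bx+\by)&\le C\,8^jE\,e^{y/R},\\
|\bu^{(0)}(\bx+\by)-\ba(\bx)|^2&\le CE\,e^{y/R}.
\end{split}
\label{point}
\end{equation}
Introduce the norms $\|h\|_q=\langle g(k)\int G|h|^q\rangle^{1/q}$. In
$\|\omega_j\|_3^3$ we write $\omega_j^3=\omega_j^{3-p}\omega_j^p$ and apply
(\ref{point}) to the first factor. This is an interpolation of the kind used in
partial regularity theory \cite{CKN}. The resulting weight $Ge^{(3-p)y/2R}$
still decays exponentially. Also $\|\omega_j\|_3^3\le S_3(r_j)$ trivially.
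Therefore $\|\omega_j\|_3\le Cb_j$, where
\begin{equation}
\begin{split}
b_0^3&=E^{(3-p)/2}S_p(R),\\
b_j^3&=\min\big\{(8^jE)^{(3-p)/2}S_p(r_j),\,S_3(r_j)\big\},\quad j\ge1 .
\end{split}
\label{bj}
\end{equation}
The same splitting, with
$\langle|\bu^{(0)}(\bx+\by)-\ba(\bx)|^p\rangle\le C(1+y/R)^pS_p(R)$, gives
$\|\bu^{(0)}-\ba\|_3\le Cb_0$. Put $B=\sum_{j\ge0}b_j$. Summing (\ref{bands})
with the triangle inequality, we get $\|\bv\|_3\le CB$ and
$\|P-P^{(0)}\|_{3/2}\le CB^2$. By H\"older's inequality, the cubic velocity
term and $P-P^{(0)}$ together contribute at most $CB^3/R$ to $D$.

There remains the large scale pressure $P^{(0)}$, which is nonlocal. We
integrate by parts and use $\int G\bv=0$ to write its contribution to $\Pi$ as
\[
\Pi_0=-\int G\,\bv\cdot
\big[\nabla P^{(0)}(\bx+\by)-\nabla P^{(0)}(\bx)\big].
\]
Let $H$ be the norm of the Hessian of $P*\tilde\rho_0$. The Laplacian of this
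function equals
$-(\partial_\alpha\partial_\beta\tilde\rho_0)*(u_\alpha u_\beta)$ and, as
above, is bounded by $C\omega_0^2/R^2$. The Calder\'on-Zygmund inequality
bounds the $L^q$ norm of the Hessian of a periodic function by that of its
Laplacian, for $1<q<\infty$, with a constant independent of $L$. With $q=p/2$
it gives $\langle H^{p/2}\rangle\le CR^{-p}S_p(R)$. Consequently
\[
X(\bx)\equiv R^{-1}\int e^{-z/4R}H(\bx+\bz)\,d\bz
\]
satisfies $\langle X^{p/2}\rangle\le CS_p(R)$. Since
$P^{(0)}=(P*\tilde\rho_0)*\tilde\rho_0$, the Hessian of $P^{(0)}$ is at most
$Ce^{y/4R}X/R^2$ on the segment from $\bx$ to $\bx+\by$. The Schwarz inequality
then yields $|\Pi_0|\le Ck^{1/2}X/R$. Finally
$gk^{1/2}\le(2E)^{(3-p)/2}k^{(p-2)/2}$, so H\"older's inequality and (\ref{kS})
give $\langle g|\Pi_0|\rangle\le Cb_0^3/R$. Inserting everything in
(\ref{bal}), we have proved that \emph{for all $R$ and $E$}
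\begin{equation}
J\le C\big(B^3/R+\nu E/R^2+FR\sqrt E+E/T\big).
\label{master}
\end{equation}

We can now compare the two sides. Take any $\sigma>3(3-p)/2$ and define
\begin{equation}
N(R)=\sup_{r\le R}\,(R/r)^\sigma S_p(r).
\end{equation}
The first entries in (\ref{bj}) are then bounded by a decreasing geometric
sequence, so
\begin{equation}
B^3\le CE^{(3-p)/2}N(R).
\label{BN}
\end{equation}
We say that $R$ is inertial if
\begin{gather}
\eta\,M(R)^{1/2}\le R\le L_0/M(R),\label{range}\\
L_0\equiv\min\{(\eb^2/F^3)^{1/4},(\eb T^3)^{1/2}\}.\nonumber
\end{gather}
For such $R$, let $E=\lambda^2(\eb RM)^{2/3}$ with $0<\lambda\le1$. Each of the
last three terms of (\ref{master}) is then at most $\lambda\eb$, and hence
\begin{equation}
J/\eb\le C(\lambda^{3-p}Q+\lambda),\qquad
Q\equiv\frac{M^{(3-p)/3}N(R)}{(\eb R)^{p/3}} .
\label{lam}
\end{equation}
The condition in (\ref{J2}), with $n=p$, holds if $\lambda^p\ge C_1Q$. Choose
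$\lambda$ once and for all so small that $C(\lambda^3/C_1+\lambda)<1/2$. If
$Q\le\lambda^p/C_1$, then (\ref{J2}) and (\ref{lam}) contradict each other. So
$Q\ge c$, which is our main result: \emph{for $2<p<3$, $\sigma>3(3-p)/2$ and
every inertial $R$,}
\begin{equation}
\sup_{r\le R}\Big(\frac Rr\Big)^\sigma S_p(r)\ge
c\,\frac{(\eb R)^{p/3}}{M(R)^{(3-p)/3}},
\label{main}
\end{equation}
\emph{with $c$ depending only on $p$ and $\sigma$.} The order $p=27/11$ is
special because there $3(3-p)/2=p/3$. Above it one may take $\sigma<p/3$. A K41
value of $S_p$ at a far smaller scale, for example near $\eta$, then
contributes negligibly to the supremum, so (\ref{main}) is a statement about
the inertial range.

To extract exponents, set $L=1$ and consider flows with $\nu\to0$ in which $F$
is bounded and $\eb$ and $T$ are bounded away from zero. Suppose that
$\limsup_{\nu\to0}M(R)\le CR^{-\kappa}$ for $R\le1$, with $0\le\kappa<1$. This
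follows from (\ref{KL}), and with $\kappa=0$ from (\ref{Keta}). By $\zeta_n$ we
now mean any number such that $S_n(r)\le Cr^{\zeta_n}$ for all $r\le1$.
Constants may now depend on the family of flows, but not on $\nu$ or the scale.
Every small $R$ is inertial once $\nu$ is small enough. If $\zeta_p>3(3-p)/2$,
we put $\sigma=\zeta_p$ in (\ref{main}) and let first $\nu\to0$, then $R\to0$.
It follows that \emph{for $2<p<3$}
\begin{equation}
\zeta_p\le\max\Big\{\frac p3+\frac{(3-p)\kappa}3,\ \frac{3(3-p)}2\Big\}.
\label{zp}
\end{equation}
For $p\ge27/11$ the maximum is the first entry, which is the $\beta$-model
exponent. Nothing has been assumed about any other structure function.

The energy spectrum is reached by using both entries in (\ref{bj}). We claim
that \emph{for any $0<\zeta_3\le1$}
\begin{equation}
2\zeta_2+\zeta_3(1+\zeta_2-\kappa)\le3 .
\label{z2}
\end{equation}
Suppose that this fails. Then $\zeta_2>\kappa$, and by lowering $\zeta_2$ if
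necessary we may assume $\zeta_2<3/2$. We can thus pick $\theta$ with
\[
1\le\frac1{\zeta_3}<\theta<\frac{1+\zeta_2-\kappa}{3-2\zeta_2}.
\]
Take $E=CR^{\zeta_2-\kappa}$ with $C$ large. For small $\nu$, (\ref{J2}) with
$n=2$ gives $J\ge\eb/2$. By H\"older's inequality $S_p(r)\le Cr^s$ with
$s=(3-p)\zeta_2+(p-2)\zeta_3$, and $s<3(3-p)/2$ when $p$ is close to $2$. In
the sum $B$ we use the second entry of (\ref{bj}) for $r_j<R^\theta$ and the
first for $r_j\ge R^\theta$. Both geometric sums are dominated by
$r_j\simeq R^\theta$, so that
\begin{gather*}
B^3\le C\big(R^{\theta\zeta_3}+R^\gamma\big),\\
\gamma=\tfrac12(3-p)(\zeta_2-\kappa+3-3\theta)+\theta s .
\end{gather*}
As $p\to2$, $\gamma$ tends to
$1+[1+\zeta_2-\kappa-\theta(3-2\zeta_2)]/2>1$. Fix $p$ with $\gamma>1$. Since
also $\theta\zeta_3>1$ and $E\to0$ with $R$, the right side of (\ref{master})
vanishes as $\nu\to0$ and then $R\to0$. This contradicts $J\ge\eb/2$ and proves
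(\ref{z2}).

For $\zeta_3=1$, (\ref{z2}) becomes $\zeta_2\le2/3+\kappa/3$, again the
$\beta$-model value. If the velocity is merely bounded uniformly in Re, then
$S_3\le CS_2$. The pair $\zeta_2=\zeta_3=1$ violates (\ref{z2}), so
$\zeta_2<1$, and taking $\zeta_3=\zeta_2$ we find
\begin{equation}
\zeta_2\le\tfrac12\Big[\sqrt{(3-\kappa)^2+12}-(3-\kappa)\Big].
\label{bdd}
\end{equation}
This improves the bound $\zeta_2\le1$ for every $\kappa<1$.

We return to the subcritical scenario (\ref{Keta}), with $0<\mu<3$, at finite
Re. Then $M\le C$ for $\eta\le R\le L$, and all scales
$C\eta\le R\le c\min(L,L_0)$ are inertial. Suppose that the K41 upper bound
$S_m(r)\le A(\eb r)^{m/3}$ holds for all $r$ at one order $m>27/11$. Constants
may now depend on $A$ and on the constant in (\ref{Keta}). By H\"older's
inequality the upper bound holds at all lower orders, in particular at some $p$
between $27/11$ and $3$. Taking $\sigma=p/3$ gives $Q\le C$, and (\ref{lam})
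reduces to $J/\eb\le C\lambda^{3-p}$. For a small fixed $\lambda$ we therefore
have $J<\eb/2$. The condition in (\ref{J2}) must then fail for $n=2$, which
means that $S_2(R)\ge c(\eb R)^{2/3}$. H\"older's inequality extends this to
$n>2$. For $n<2$ we use $S_2^{\,p-n}\le S_n^{\,p-2}S_p^{\,2-n}$. Thus
\emph{throughout this range of scales, and uniformly in} Re,
\begin{equation}
c\,(\eb R)^{n/3}\le S_n(R)\le C(\eb R)^{n/3},\qquad0<n\le m .
\label{two}
\end{equation}
In addition, (\ref{J1}) shows that for $0<\lambda\le1$
\begin{equation}
{\rm Prob}\big\{k\le\lambda^2(\eb R)^{2/3}\big\}
\le C\big[\lambda^{3-p}+(\eta/R)^\mu\big].
\label{holes}
\end{equation}
Quiescent regions, which are the source of anomalous scaling in the
$\beta$-model, can occupy only a fraction $O[(\eta/R)^\mu]$ of the flow. In
this precise sense that kind of intermittency is a finite Re effect.

The estimate (\ref{master}) also applies at $\nu=0$. Take a weak Euler solution
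whose Duchon-Robert dissipation \cite{DR} is a finite nonnegative measure. Then
(\ref{LEI}) holds with $\varepsilon$ equal to the density of the absolutely
continuous part of this measure. Suppose that $S_p(r)=o(r^{p/3})$ for some
$27/11<p<3$, and choose $\sigma=p/3$ and $E=R^{2/3}$. By (\ref{BN}) the right
side of (\ref{master}) vanishes as $R\to0$. On the other hand
$\langle k\rangle=o(E)$, so $g(k)\to1$ in measure, while
$\varepsilon_R\to\varepsilon$ in the mean. Hence $J\to\eb$, and $\eb=0$. We
conclude that \emph{the Onsager condition at any order above $27/11$ forces the
dissipation to be concentrated on a set of zero space-time volume.} At order
three this condition is known to exclude dissipation altogether \cite{CCFS,DR}.

The bounds are evaluated in Table~\ref{tab} for $\kappa=0$ and for the measured
value $\kappa=0.25$ \cite{SK}. Published values of the second order exponent
are $0.70$ in a boundary layer \cite{SSJ} and $0.72$ in simulations \cite{ISY}.
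With $\zeta_3=1$, both lie a little below the bound $0.75$. If they persist as
Re$\to\infty$, then (\ref{z2}) requires $\kappa\ge0.10$ and $\kappa\ge0.16$
respectively, and the subcritical scenario is excluded. Conversely, under the
hypotheses of (\ref{two}) a slope of $0.70$ can last only for a number of
decades that is bounded independently of Re. We have not optimized the
constants, so we do not estimate this number.

\begin{table}
\caption{Upper bounds on the exponents from (\ref{zp}), (\ref{bdd}) and
(\ref{z2}), rounded up. The column ``flux'' follows from $\zeta_3\le1$ without
information on $K$. Its starred entries use Sobolev embedding as in
Ref.~\cite{SF}, and need bounds that hold at every instant.}
\label{tab}
\begin{tabular}{|l|l||c|c|c|}\hline
exponent&extra input&flux&$\kappa=0$&$\kappa=0.25$\\ \hline\hline
$\zeta_{5/2}$&none&$4/3^*$&$5/6$&$7/8$\\ \hline
$\zeta_2$&bounded $\bu$&$1$&$0.792$&$0.837$\\ \hline
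$\zeta_2$&$\zeta_3=1$&$5/3^*$&$2/3$&$3/4$\\ \hline
\end{tabular}
\end{table}

In summary, the equal-time correlation of the dissipation limits the anomalous
scaling of the velocity below third order. Between the orders $27/11$ and $3$
no other scaling information is needed, and the limit is set by the
$\beta$-model. In the scenario of L'vov and Procaccia this proves one half of
K41 at these orders, $\zeta_p\le p/3$, and it reduces two-sided K41 scaling to
an upper bound at a single order. We have not proved that upper bound, so their
claim that subcritical dissipation alone implies K41 at all orders is not
established here. Nor do we determine which of (\ref{KL}) and (\ref{Keta})
describes real turbulence. The order $27/11$ arises because the available
energy may be concentrated in one small eddy, as allowed by (\ref{point}).
Whether the dynamics can realize this possibility, or whether (\ref{zp}) holds
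with its first entry alone down to $p=2$, remains open.

\begin{thebibliography}{99}
\bibitem{note} The function
$s(\br)=\langle|\bu(\bx+\br)-\bu(\bx)|^n\rangle$ obeys
$s(\br)\le2^n[s(\br')+s(\br-\br')]$. Averaging over $\br'$ bounds $S_n(R)$ by a
multiple of the mean of $s$ over the ball of radius $2R$. The sum of two
independent randomly oriented vectors of length $R$ has density
$1/(8\pi R^2r)$ on that ball. The same inequality therefore bounds this mean by
a multiple of the angular average of $s$ at radius $R$. Our $\zeta_n$ is the
$n\zeta_n$ of Ref.~\cite{LP95}, and we use full rather than longitudinal
differences.
\end{thebibliography}

\end{document}
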